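# Computing the ergodic measure in small space by Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman, Rojas and Schneider proved that the invariant density of an interval map with Gaussian noise of scale $\varepsilon$ can be computed to precision $\delta$ in space polynomial in $\log 1/\varepsilon+\log\log 1/\delta$, provided the map is cheap to integrate. Their proof rests on an algorithm for raising matrices to exponentially large powers. We give a short proof that needs no such algorithm: it replaces the noise kernel by one polynomial and solves one linear system. The resulting space bound is quadratic.

## 1 Introduction

Iterating a map $f:X\to X$ produces a discrete-time dynamical system, whose invariant measures record how often orbits visit each part of $X$ in the long run. Even when $f$ is computable, all of these measures may be non-computable [GHR11].

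Noise changes the situation. Braverman, Grigo and Rojas [BGR12] showed that under Gaussian noise of fixed scale $\varepsilon$, the unique invariant measure $\mu$ can be computed in time polynomial in the number of digits requested, if $f$ can be integrated efficiently. The main theorem of Braverman, Rojas and Schneider [BRS17, Theorem 1] bounds the space for this task by $\mathrm{poly}(\log 1/\varepsilon+\log\log 1/\delta)$.

This note gives a simpler proof of that theorem, under the same hypothesis (recalled in Section 2.3) and with an explicit exponent. We use $\mu$ for both the measure and its density.

**Theorem 1.** *Let $f:[0,1]\to[0,1]$ be $(\log\frac1\varepsilon)+$log-space integrable, and perturb it by Gaussian noise of scale $\varepsilon$. A rational polynomial that approximates the invariant density $\mu$ uniformly to within $\delta$ can be computed in space*
$$O\Big(\big(\log\tfrac1\varepsilon+\log\log\tfrac1\delta\big)^2\Big).$$

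The version for analytic maps [BRS17, Theorem 2] follows quickly, as does the extension of Theorem 1 to $[0,1]^d$ (Remark 8).

**Theorem 2.** *Suppose instead that $f:[0,1]\to[0,1]$ is log-space computable and smooth, with $|f^{(k)}|\le k!\,\eta^k$ for all $k$. Then the same computation can be done in space $O\big((\log\eta+\log\frac1\varepsilon+\log\log\frac1\delta)^2\big)$.*

The earlier proof, also outlined in [BRS15], runs the system until it mixes. It represents densities by Taylor series on small cells and imports a truncation and mixing theorem from [BGR12]. Mixing may take $\exp(\varepsilon^{-2})$ steps, so the proof then develops an algorithm for exponentially large matrix powers. That algorithm uses discriminants, a root separation bound, parallel root finding, and high powers of complex numbers.

We use none of these steps. The density $\mu$ solves a linear equation, and for a linear equation slow mixing only means poor conditioning. Poor conditioning costs polynomially many extra digits, and the space needed for a determinant depends only polylogarithmically on the number of digits. Apart from arithmetic, the only result we cite in proving Theorems 1 and 2 is the classical space bound for determinants, which [BRS17] also uses.

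The individual ideas have long histories.

- Subtracting a constant from a positive kernel is Doeblin's argument [MT09, Chapter 16]. The spectral gap it gives is also behind [BGR12, BRS17].
- Expanding the Gaussian to reduce everything to integrals of powers of $f$ is taken from those two papers.
- Replacing a kernel by one of finite rank is the degenerate kernel method [Atk97, Chapter 2].
- Borodin, Cook and Pippenger [BCP83] used determinants to find the long-run behavior of finite Markov chains in small space. Our proof is a continuous counterpart of that idea.
- In rigorous numerics, Wormell [Wor19] computes invariant densities by inverting a transfer operator with a rank-one correction, and [GLMN25] combines Doeblin estimates with Fourier truncation for Gaussian noise. These works are concerned with numerical error rather than work space.

The lower bound in [BRS17] is a separate result, which we do not reprove. Their matrix powering theorem is no longer needed, but it has independent interest, and Appendix A gives a shorter argument for it.

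### 1.1 Open problems

The lower bound of [BRS17] is linear in $\log 1/\varepsilon+\log\log 1/\delta$, while Theorem 1 is quadratic.

**Problem 3.** *For fixed $\varepsilon$, does space $O(\log\log 1/\delta)$ suffice in Theorem 1?*

## 2 Preliminaries

### 2.1 Dynamical systems with Gaussian noise

Let $f:[0,1]\to[0,1]$ be a Borel map. For $x,u\in[0,1]$ put
$$g(t)=e^{-t^2/2\varepsilon^2},\qquad Z(u)=\int_0^1 g(x-u)\,dx,\qquad K(x,u)=\frac{g(x-u)}{Z(u)}.$$
From the state $y$, the noisy system moves to a random point with density $K(\cdot,f(y))$. An invariant probability measure therefore has a continuous density, and invariance means
$$\mu(x)=\int_0^1K(x,f(y))\,\mu(y)\,dy. \tag{1}$$

We measure everything by one parameter. Fix an integer $n\ge\max(2,\,1/\varepsilon,\,\log_2 1/\delta)$ and set
$$c=2^{-n^2}.$$
We can choose $n$ with $\log n=O(\log 1/\varepsilon+\log\log 1/\delta)$, where logarithms in space bounds are read as at least $1$. So it suffices to reach precision $2^{-n}$ in space $O(\log^2 n)$.

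On $[-1,1]$ we have $c\le e^{-n^2/2}\le g\le1$, and $g(t)\ge\frac12$ for $|t|\le 1/n$. Hence
$$\frac1{2n}\le Z\le1,\qquad c\le K\le 2n. \tag{2}$$

### 2.2 Space-bounded computation

Only the work tape counts toward space; the input is read-only and the output is write-only. We use three standard facts, for inputs and outputs of length $\mathrm{poly}(n)$.

**(a)** A fixed number of algorithms that each use space $O(s)$, with $s\ge\log n$, can be composed in space $O(s)$. One recomputes each intermediate bit when it is needed.

**(b)** Space $O(\log^2 n)$ suffices to add or multiply $\mathrm{poly}(n)$ many rational numbers, or rational polynomials in two variables, and to round a fraction to $\mathrm{poly}(n)$ binary places. Indeed, integer arithmetic takes logarithmic space [CDL01], and a long product can be evaluated along a binary tree of depth $O(\log n)$.

**(c)** The determinant of an integer matrix can be computed in space $O(\log^2 n)$ [BCP83], following [Csa76]. Clearing denominators gives the same bound for rational matrices.

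### 2.3 Real computation

The number $\varepsilon$ is given in binary, and we read only $\mathrm{poly}(n)$ of its digits. The map $f$ is *log-space computable* if its value at an $N$-bit dyadic point can be found to within $2^{-N}$ in space $O(\log N)$.

The map $f$ is *$S+$log-space integrable* if integrals of powers of $f$ against polynomials can be computed in space $O(S+\log N)$, where $N$ bounds the exponent, the size of the data and the number of digits required. (The definition in [BRS17, Section 2.3] displays only the first power of $f$. The introduction and the proof there use all powers, as we do.) We need only one consequence: the *moments*
$$m_{jk}=\int_0^1y^jf(y)^k\,dy\qquad(0\le j,k\le N)$$
can be computed to within $2^{-N}$ in space $O(S+\log N)$.

A uniform $\delta$-approximation of the density is also a $\delta$-approximation in total variation. When it is a polynomial, integrating it gives the weight of any interval to within $\delta$, in the same space. Theorem 1 thus computes $\mu$ in each of the senses used in [BRS17].

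## 3 Approximating the noise kernel by a polynomial

We expand $g$ in a Taylor series and $1/Z$ in a geometric series.

**Lemma 4.** *In space $O(\log^2n)$ one can compute a rational polynomial $Q(x,u)$, written with $\mathrm{poly}(n)$ bits and of degree less than $D=10n^2$ in $x$, such that $|Q-K|\le c^3$ on $[0,1]^2$.*

*Proof.* Let $L=5n^2$ and $\sigma=2^{-L}=c^5$. For $|t|\le1$ the number $s=t^2/2\varepsilon^2$ lies in $[0,n^2/2]$. The first $L$ terms of the series for $e^{-s}$ therefore approximate $g(t)$ with error at most
$$s^L/L!\le(es/L)^L\le(e/10)^L\le\sigma/2.$$
Rounding the coefficients gives a rational polynomial $G(t)$ of degree less than $2L=D$, with $|G-g|\le\sigma$ on $[-1,1]$. Define
$$W(u)=\int_0^1G(x-u)\,dx,\qquad Q(x,u)=G(x-u)\sum_{j<4nL}\big(1-W(u)\big)^j .$$
By (a) and (b), $Q$ has the stated size and is computable in the stated space.

Since $|W-Z|\le\sigma\le\frac1{4n}$, the bounds (2) give $W\ge\frac1{4n}$ and $|1-W|\le1-\frac1{4n}$. So $r=(1-W)^{4nL}$ satisfies $|r|\le e^{-L}\le\sigma$. From $WQ=G(1-r)$ and $g=KZ$ we get
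$$W\,(Q-K)=(G-g)+K(Z-W)-Gr.$$
Using $K\le2n$ and $|G|\le2$, we conclude that $|Q-K|\le4n(2n+3)\sigma\le c^3$. ∎

## 4 Computing the invariant density

Define two operators on the complex space $L^1[0,1]$:
$$(Ah)(x)=\int_0^1\big(K(x,f(y))-c\big)h(y)\,dy,\qquad (Bh)(x)=\int_0^1\big(Q(x,f(y))-c\big)h(y)\,dy.$$
We show that $\mu$ solves $\mu=A\mu+c$, that replacing $A$ by $B$ barely moves the solution, and that the new equation is a small linear system.

**Lemma 5.** *We have $\|A\|\le1-c$. The noisy system has exactly one invariant probability density $\mu$, and $\mu=A\mu+c$.*

*Proof.* By (2), the kernel of $A$ is nonnegative, and its integral in $x$ is $1-c$. Hence $\|A\|\le1-c$, and $h=Ah+c$ has the unique solution $h=c\sum_{t\ge0}A^t1$. This function is nonnegative and has integral $c\sum_t(1-c)^t=1$. For a probability density, the equation $h=Ah+c$ is the same as (1). ∎

**Lemma 6.** *We have $\|B\|\le1-c/2$. The unique solution of $p=Bp+c$ is a polynomial of degree less than $D$, and $\|p-\mu\|_\infty\le2^{-n-1}$.*

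*Proof.* Lemma 4 gives $\|(B-A)h\|_\infty\le c^3\|h\|_1$, so $\|B\|\le1-c+c^3\le1-c/2$. Thus $p$ exists and is unique. It is a polynomial of degree less than $D$ because every $Bh$ is one. Subtracting the equations for $p$ and $\mu$ gives
$$p-\mu=B(p-\mu)+(B-A)\mu. \tag{3}$$
Taking $L^1$ norms, we find $\frac c2\|p-\mu\|_1\le c^3$. Since $|Q-c|\le2n$, a second use of (3) gives
$$\|p-\mu\|_\infty\le2n\|p-\mu\|_1+c^3\le4nc^2+c^3\le2^{-n-1}.\qquad∎$$

*Proof of Theorem 1.* By Lemma 6, it is enough to compute each coefficient of $p(x)=\sum_{i<D}v_ix^i$ to within $2^{-n-1}/D$.

Write $Q(x,u)-c=\sum_{i<D}x^iq_i(u)$. On polynomials of degree less than $D$, the operator $B$ has the matrix
$$M_{ij}=\int_0^1q_i(f(y))\,y^j\,dy\qquad(0\le i,j<D).$$
Each entry is a linear combination of $\mathrm{poly}(n)$ moments, with known coefficients of size at most $2^{\mathrm{poly}(n)}$. The equation $p=Bp+c$ becomes
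$$(I-M)v=(c,0,\dots,0)^{\mathsf T}.$$

An eigenvector of $M$ is a nonzero polynomial eigenfunction of $B$. So every complex eigenvalue of $M$ has modulus at most $\|B\|\le1-c/2$, and
$$|\det(I-M)|\ge\gamma:=(c/2)^D=2^{-O(n^4)}. \tag{4}$$
By Cramer's rule, $v_i=\det C_i/\det(I-M)$, where $C_i$ is $I-M$ with column $i$ replaced by the right-hand side.

We now check that $\mathrm{poly}(n)$ digits of $M$ determine these quotients accurately enough. Choose $R=2^{\mathrm{poly}(n)}$ so that all entries of $I-M$ and the $C_i$ have modulus at most $R-1$, and put $H=D\cdot D!\cdot R^D$. Each determinant has modulus at most $H$. Expanding over permutations shows that it changes by at most $H\zeta$ when the entries of $M$ change by at most $\zeta\le1$. If $H\zeta\le\gamma/2$, then (4) shows that the denominator stays nonzero and that each quotient changes by at most $4H^2\zeta/\gamma^2$. It therefore suffices to take
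$$\zeta\le\frac{2^{-n}\gamma^2}{8DH^2}=2^{-\mathrm{poly}(n)}.$$
This polynomial does not depend on $f$.

The algorithm has three stages:

1. Compute $Q$.
2. Compute the moments to $\mathrm{poly}(n)$ digits, and from them a rational matrix whose entries are within $\zeta$ of those of $M$.
3. Apply Cramer's rule to this matrix in exact arithmetic.

The moments take space $O(\log\frac1\varepsilon+\log n)=O(\log n)$ by hypothesis. Everything else takes space $O(\log^2n)$ by Lemma 4, (b) and (c). By (a), the total is $O(\log^2n)$. ∎

**Remark 7.** The algorithm sees $f$ only through $\mathrm{poly}(n)$ digits of $\mathrm{poly}(n)$ moments. If these cost space $s$, the total is $O(s+\log^2n)$. This covers the variant in [BRS17] where integration takes polylogarithmic space.

**Remark 8.** On $[0,1]^d$ the kernel is $\prod_iK(x_i,u_i)$, which lies between $c=2^{-dn^2}$ and $(2n)^d$. Construct $Q$ as in Lemma 4 with $L=5dn^2$. Then $\prod_iQ(x_i,u_i)$ approximates the kernel to within
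$$d(2n+1)^{d-1}\cdot4n(2n+3)c^5\le c^3.$$
The rest of the proof applies with $(2n)^d$ in place of $2n$, using the $(2L)^d$ monomials of degree less than $2L$ in each variable. All data have length $(dn)^{O(d)}$. The space is thus $O(d^2\log^2(dn))$, plus the cost of the mixed moments $\int y^\alpha f(y)^\beta\,dy$.

### 4.1 Computing the moments of an analytic map

*Proof of Theorem 2.* We may assume $\eta\ge1$, and we enlarge $n$ so that $n\ge\eta$. By Remark 7, it suffices to compute $m_{jk}$ for $j,k\le N=\mathrm{poly}(n)$ to within $2^{-N}$ in space $O(\log^2n)$.

Choose powers of two $T\in[2\eta,4\eta)$ and $r\in[3N,6N)$. Cut $[0,1]$ into $T$ equal intervals. On the interval starting at $a$, interpolate $f$ at the points $a+i/(rT)$, $0\le i<r$. By the Lagrange remainder formula, the error is at most $(\eta/T)^r\le2^{-r}$.

Each of the $r$ Lagrange basis polynomials is bounded by $r^{r-1}$ on its interval. Computing the values of $f$ to within $(2r)^{-r}$ therefore adds at most $2^{-r}$ to the error. We obtain a rational piecewise polynomial $\varphi$ with $|\varphi-f|\le2^{1-r}$. In particular $|\varphi|\le2$, so
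$$|\varphi^k-f^k|\le k\,2^{k-1}\,2^{1-r}\le2^{-N}.$$
By (a) and (b), the integral $\int_0^1y^j\varphi(y)^k\,dy$ can be computed exactly in space $O(\log^2n)$. ∎

## Appendix A. Raising matrices to large powers

Nothing above depends on this appendix. As in [BRS17], we interpolate $w^E$ at approximate eigenvalues. Hermite's integral formula for the remainder then replaces the discriminants, root separation and diagonalization used there.

We retain two cited tools from that proof. Given inputs of length $\mathrm{poly}(b)$, both produce $\mathrm{poly}(b)$ digits in space $\mathrm{poly}(\log b)$:

- the eigenvalues of a rational matrix, listed with multiplicity [BCP83, Nef94, NR96];
- the elementary functions, and hence $z^E=\exp(E\log z)$ whenever $|z|^E\le2^{\mathrm{poly}(b)}$ [Alt84].

Here $\|\cdot\|$ is the largest modulus of an entry.

**Theorem 9.** *Let $M$ be an $m\times m$ matrix with entries in $2^{-b}\mathbb Z$, where $m\le b$ and $\|M\|\le2^b$. Let $1\le E\le2^b$ be an integer. In space $\mathrm{poly}(\log b)$ one can either compute $M^E$ to within $2^{-b}$ or certify that $\|M^E\|>2^b$.*

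With $b=\mathrm{poly}(m)$ this gives [BRS17, Theorem 5], where we understand the comparison of $\|M^E\|$ with $2^m$ to be made up to the working precision.

*Proof.* Let $\tau=2^{-\mathrm{poly}(b)}\le1/(2E)$, to be fixed below. Approximate the eigenvalues $\lambda_1,\dots,\lambda_m$ to within $\tau/2$ by points of $\frac\tau4\mathbb Z[i]$, and add $j\tau/(8m)$ to the $j$th point. This gives distinct points $z_j$ with $|z_j-\lambda_j|\le\tau$.

Put $R=\max(1,|z_1|,\dots,|z_m|)$ and estimate $E\log_2R$ to within $1$. If the estimate exceeds $2b+2$, then
$$m\|M^E\|\ge\max_j|\lambda_j|^E\ge R^E(1-\tau)^E\ge R^E/2>2^{2b},$$
and we report that $\|M^E\|>2^b$. Otherwise $R^E\le2^{2b+3}$.

Let $\omega(w)=\prod_j(w-z_j)$, and let $r$ be the polynomial of degree less than $m$ that agrees with $w^E$ at the $z_j$. Cauchy's formula for the polynomial $(w^E-r)/\omega$ gives
$$M^E-r(M)=\frac{\omega(M)}{2\pi i}\oint_{|w|=R+2/E}\frac{w^E}{\omega(w)}\,(wI-M)^{-1}\,dw.$$
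The term containing $r$ has dropped out of the integral because it is holomorphic outside the circle and is $O(|w|^{-2})$.

On the circle, $|w|^E\le e^2R^E$, both $|\omega(w)|$ and $|\det(wI-M)|$ are at least $E^{-m}$, and the cofactors of $wI-M$ are at most $2^{\mathrm{poly}(b)}$. So the integral is at most $2^{\mathrm{poly}(b)}$.

The coefficients of $\omega$ are within $\tau2^{\mathrm{poly}(b)}$ of those of the characteristic polynomial of $M$. By Cayley–Hamilton, $\|\omega(M)\|\le\tau2^{\mathrm{poly}(b)}$. The polynomials in these bounds do not depend on $\tau$, so we can fix $\tau$ with $\|M^E-r(M)\|\le2^{-b-1}$. Finally,
$$r(M)=\sum_jz_j^E\prod_{l\ne j}\frac{M-z_lI}{z_j-z_l}.$$
The matrix products have $\mathrm{poly}(b)$ bits and can be computed exactly along a binary tree. Hence $\mathrm{poly}(b)$ digits of each $z_j^E$ give $r(M)$ to within $2^{-b-1}$. ∎
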